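\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Dup}{\mathbb{D}^{\uparrow}_T}
\newcommand{\dF}{d_{\mathrm{Fr}}}
\newcommand{\WF}{\mathcal{W}_{\mathrm{Fr}}}
\newcommand{\WM}{\mathcal{W}_{M_1}}
\newcommand{\Lip}{\mathrm{Lip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Exact Speed of the Transition from Hyper Roughness to Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

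\maketitle

\begin{abstract}
The hyper-rough square-root process $X$ and its martingale $M$ are known to converge weakly to inverse Gaussian jump processes as $\alpha=H+1/2$ tends to $0$. We make this convergence almost sure and find its exact speed. For every $H$, the process is the unique solution of a pathwise equation driven by one Brownian motion, and the whole family converges almost surely. For the couple $(X,M)$, seen as a curve, the Wasserstein distance to the limit is equivalent to $\E[J]\,\alpha\log(1/\alpha)$, where $J$ is the largest jump of the limit. For $X$ alone the logarithm disappears: the Wasserstein distance associated with Skorokhod's $M_1$ metric is equivalent to $\kappa\alpha$ with $0<\kappa<\infty$. This follows from an explicit first-order expansion that holds uniformly over all Lipschitz functionals of the path.
\end{abstract}

\medskip
\noindent\textbf{MSC2020 subject classifications:} 60F17, 60F15 (primary), 60G22, 60G51, 45D05 (secondary).

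\section{Introduction}

The square-root process with fractional kernel $t^{H-1/2}$ is the variance of the rough Heston model \citep{ER19} and a scaling limit of nearly unstable Hawkes processes \citep{JR16}. Its time integral solves a closed equation, which remains meaningful as long as the kernel is integrable \citep{JR20,AJ21}. With $\alpha:=H+1/2\in(0,1)$, this equation is
\begin{equation}\label{eq:main}
X^\alpha_t=V_0t+\frac{\lambda\theta\,t^{1+\alpha}}{1+\alpha}+\int_0^t K^\alpha(t-s)\,\big(-\lambda X^\alpha_s+M^\alpha_s\big)\,ds,\qquad K^\alpha(t):=\alpha\,t^{\alpha-1},
\end{equation}
where $X^\alpha$ is continuous and nondecreasing and $M^\alpha$ is a continuous local martingale starting from $0$ with $\langle M^\alpha\rangle=\nu^2X^\alpha$. We call $X^\alpha$ the \textit{clock}. It is said to be \textit{hyper-rough} when $H\le 0$.\\

\citet*{AAR25} proved that $(X^\alpha,M^\alpha)$ converges weakly, as $H\to-1/2$, to an inverse Gaussian process and its compensated version. Their topology is Skorokhod's $M_1$ for the clock and the $S$ topology of \citet{Jak97} for the martingale. Inverse Gaussian limits also arise under fast mean reversion \citep{Mec15,McC21,AD24,BF25} and from Hawkes processes \citep{WXZ26}. The most general result in our setting is due to \citet*{AAS26}. It covers completely monotone kernels that collapse to a Dirac mass and brackets $\langle M\rangle=\nu^2f(X)$ with $f$ nonlinear. It gives the weak convergence of the clock jointly with the Brownian motion that it time-changes, and hence describes the excursions of $M$ during the jumps. These theorems on the limit $H\to-1/2$ are qualitative, and we are not aware of any bound on the error. This leaves the following question.
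\begin{center}
\textit{How far is the hyper-rough process from its jump limit when $H$ is close to $-1/2$?}
\end{center}

We answer it with exact asymptotics, and the answer depends on whether the martingale is observed.
\begin{itemize}
\item All the processes can be built pathwise from one Brownian motion, and they converge \textit{almost surely}, without extraction of a subsequence. The error is a delay in time, equivalent to $\alpha\log(1/\alpha)$ times a multiple of the largest jump $J$ of the limit (Theorem~\ref{thm:as}).
\item For the couple $(X^\alpha,M^\alpha)$, no other coupling does better. The Wasserstein distance to the limit is equivalent to $\E[J]\,\alpha\log(1/\alpha)$ (Theorem~\ref{thm:pair}).
\item For the clock alone, the Wasserstein distance in the $M_1$ metric is equivalent to $\kappa\alpha$. We compute the term of order $\alpha$ for every Lipschitz functional (Theorem~\ref{thm:clock}).
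\end{itemize}

Several ingredients have precedents. Solving the time-changed equation path by path, and passing to the limit in the inverse clock, is the approach of \citet{McC21,McC26} to the classical Heston model, where the equation is an ordinary differential equation. Our comparison argument uses the fact that a kernel with a nonincreasing resolvent of the first kind preserves nonnegativity, as in \citet*{ALP19} and \citet{Alf25}. Our discretization is a variant of the iVi scheme of \citet{AA25}, and the branching picture behind Theorem~\ref{thm:clock} goes back to \citet{FLG95}. The proof of that theorem combines Lindeberg's replacement method with the perturbation formula for Poisson processes \citep[Chapter~19]{LP17}. We do not use Riccati equations.\\

We fix $T>0$, $\nu>0$ and $V_0,\lambda,\theta\ge0$, and we set
$$
a:=1+\lambda,\qquad g_0:=V_0+\lambda\theta,\qquad G_0(t):=g_0t,\qquad r_\alpha:=\alpha\log(1/\alpha).
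$$
We assume $g_0>0$, since the limit vanishes otherwise. Section~\ref{S:intuition} explains where the two rates come from. Section~\ref{S:main} states the results, and Section~\ref{S:proofs} proves them. Appendices~\ref{A:M1} and~\ref{A:Fr} describe the two metrics.

\paragraph*{Notation.} The set $\Dup$ consists of the nondecreasing c\`adl\`ag functions on $[0,T]$ that vanish at $0$. We put $e_t:=\1_{[t,T]}$ for $0<t\le T$. Clocks are extended by $0$ to negative times. Convolution is denoted by $*$, and $\bar z(y):=\max_{[0,y]}z$. The letter $C$ stands for constants that depend only on $T,\nu,V_0,\lambda,\theta$. For random elements $A,B$ of a separable pseudometric space, the Wasserstein distance $\mathcal W(A,B)$ is the supremum of $|\E F(A)-\E F(B)|$ over $1$-Lipschitz functions $F$. By the Kantorovich--Rubinstein theorem \citep[Theorem~11.8.2]{Dud02}, it is also the infimum over couplings of the expected distance.

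\section{Intuition for the two rates}\label{S:intuition}

Let $W$ be a standard Brownian motion and $(\mathcal F_y)_{y\ge0}$ its usual filtration.

\begin{definition}[The limit]
We set
$$
Z_y:=ay-\nu W_y,\qquad Y_t:=\inf\{y\ge0:\ Z_y>g_0t\},\qquad J:=\max_{t\le T}\,(Y_t-Y_{t-}).
$$
\end{definition}

The process $Y$ is the inverse Gaussian process with parameters $(g_0/a,\,g_0^2/\nu^2)$ that appears in \citet{AAR25}. It satisfies $Z(Y_t)=\bar Z(Y_t)=g_0t$ and $\E e^{-qY_t}=e^{-g_0t\phi(q)}$, where
$$
\phi(q):=\frac{\sqrt{a^2+2\nu^2q}-a}{\nu^2}=\int_0^\infty(1-e^{-qy})\,\Pi(dy),\qquad \Pi(dy):=\frac{e^{-a^2y/(2\nu^2)}}{\nu\sqrt{2\pi y^3}}\,dy .
$$
For a finite measure $\mu$ on $(0,T]$, let $\mathcal I(\mu):=\sum_m y_m e_{s_m}$, where the points $(s_m,y_m)$ form a Poisson process with intensity $\mu\otimes\Pi$. Then $Y$ has the law of $\mathcal I(g_0\,dt)$ on $[0,T]$. The only jump of $\mathcal I(c\,\delta_t)$ has the law of the first passage time of $Z$ at level $c$.

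To compare $X^\alpha$ with $Y$, we invert the kernel. Put
$$
c_\alpha:=\frac{\sin\pi\alpha}{\pi\alpha},\qquad L^\alpha(u):=c_\alpha u^{-\alpha},\qquad U_\alpha:=L^\alpha-1,\qquad g^\alpha(t):=\lambda\theta t+V_0\int_0^tL^\alpha(u)\,du .
$$
The beta integral gives $K^\alpha*L^\alpha=1$. With $M^\alpha=\nu W_{X^\alpha}$, equation \eqref{eq:main} therefore becomes
\begin{equation}\label{eq:path}
X^\alpha=K^\alpha*\big(g^\alpha-\lambda X^\alpha+\nu W_{X^\alpha}\big).
\end{equation}

\begin{lemma}\label{lem:key}
A continuous nondecreasing solution of \eqref{eq:path} satisfies, for every $t$,
\begin{equation}\label{eq:key}
Z(X^\alpha_t)=g_0t-R^\alpha_t,\qquad R^\alpha_t:=\int_0^tU_\alpha(t-s)\,(dX^\alpha_s-V_0\,ds).
\end{equation}
\end{lemma}

\begin{proof}
The function $f:=g^\alpha-\lambda X^\alpha+\nu W_{X^\alpha}$ is continuous, and $L^\alpha*X^\alpha=1*f$. For $0<\delta<t$, Fubini's theorem gives
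$$
\frac1\delta\int_{t-\delta}^tf(s)\,ds=\int_0^t\Big(\frac1\delta\int_{(t-s-\delta)^+}^{t-s}L^\alpha(u)\,du\Big)dX^\alpha_s .
$$
For $s<t$, the inner average tends to $L^\alpha(t-s)$ as $\delta\to0$. It is at most the average of $L^\alpha$ over $[0,t-s]$, which equals $L^\alpha(t-s)/(1-\alpha)$. Fatou's lemma shows that $\int_0^tL^\alpha(t-s)\,dX^\alpha_s$ is finite, and dominated convergence then shows that it equals $f(t)$. This is \eqref{eq:key}.
\end{proof}

The rest of this section is heuristic. Since $U_\alpha(u)\approx\alpha\log(1/u)$, the error $R^\alpha_t$ is of order $\alpha$ at a typical time. At a time $u$ after a burst of size $j$, however, it is close to $j\alpha\log(1/u)$. The burst cannot end before $g_0t$ has made up for this error, which takes a time $u\approx jr_\alpha/g_0$. An observer of the couple sees this delay, because $aX^\alpha-M^\alpha=Z(X^\alpha)$. This explains the rate $r_\alpha$.

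The clock alone has a branching description. Mass at time $s$ triggers clusters at time $s+u$ at rate $-dL^\alpha(u)\approx\alpha\,du/u$, whereas in the limit these clusters stay at time $s$. Moving a cluster of mass $y$ by $u$ costs about $y\wedge u$ in the $M_1$ metric. The integral $\int_0^T\!\int (y\wedge u)\,\Pi(dy)\,du/u$ is finite, and this explains the rate $\alpha$.

\section{Main results}\label{S:main}

\subsection{Almost sure convergence}

We measure the delay between the clock and its limit by
$$
\Delta^\alpha:=\max_{t\le T}\big|g_0t-\bar Z(X^\alpha_t)\big| .
$$
By the definition of $Y$,
\begin{equation}\label{eq:sandwich}
Y_{t-\varepsilon}\le X^\alpha_t\le Y_{t+\varepsilon},\qquad t\le T,\quad \varepsilon>\Delta^\alpha/g_0 .
\end{equation}

\begin{theorem}\label{thm:as}
\begin{enumerate}
\item Outside a single null set, equation \eqref{eq:path} has a unique continuous nonnegative solution for every $\alpha\in(0,1)$. The couple $(X^\alpha,M^\alpha):=(X^\alpha,\nu W_{X^\alpha})$ is a weak solution of \eqref{eq:main}, and all weak solutions have its law.
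\item As $\alpha\to0$, almost surely and in every $L^p$ with $p<\infty$,
$$
\frac{\Delta^\alpha}{\alpha\log(1/\alpha)}\longrightarrow J .
$$
Moreover, $(X^\alpha,M^\alpha)\to(Y,\,aY-G_0)$ almost surely in the topology $M_1\otimes S$.
\item For $\alpha\le1/8$ and $t\le T$, we have $\E|X^\alpha_t-Y_t|+\E|M^\alpha_t-(aY_t-g_0t)|\le C\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{P:as}.
\end{proof}

The second point contains the main theorem of \citet{AAR25}. The first point may be compared with \citet{Hub26} and \citet{Neu26}, who show that pathwise uniqueness \textit{fails} for the It\^o equation of the rough Heston variance. There is no contradiction, because their Brownian motion runs in calendar time, whereas $W$ runs in the time of the clock.

\subsection{The exact rate for the couple}

The $S$ topology is not metrizable, and it ignores the excursions of $M^\alpha$ during the bursts. We use instead the Fr\'echet distance $\dF$ between curves in $\R^3$, defined in Appendix~\ref{A:Fr}, and the associated Wasserstein distance $\WF$. The relevant curves are
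$$
\Gamma^\alpha:=\big(t,\,X^\alpha_t,\,M^\alpha_t\big)_{0\le t\le T},\qquad \Gamma[b]:=\big(\bar Z_y/g_0,\,y,\,\nu W_y\big)_{0\le y\le b},\qquad \Gamma^0:=\Gamma[Y_T].
$$
Thus $\Gamma^0$ is the graph of $(Y,aY-G_0)$, with each jump filled in by the corresponding piece of the Brownian path.

\begin{theorem}\label{thm:pair}
As $\alpha\to0$,
$$
\WF(\Gamma^\alpha,\Gamma^0)\sim\E[J]\;\alpha\log(1/\alpha),\qquad\text{where}\quad \E[J]=\int_0^\infty\Big(1-e^{-g_0T\,\Pi((y,\infty))}\Big)\,dy .
$$
In the coupling of Theorem~\ref{thm:as}, $\dF(\Gamma^\alpha,\Gamma^0)$ tends to $0$ almost surely, and $\dF(\Gamma^\alpha,\Gamma^0)/r_\alpha$ tends to $J$ in probability. In every coupling, $\dF(\Gamma^\alpha,\Gamma^0)\ge\Delta^\alpha$ almost surely, where $\Delta^\alpha$ is computed from $\Gamma^\alpha$.
\end{theorem}

\begin{proof}
See Section~\ref{P:pair}.
\end{proof}

\subsection{The exact rate for the clock}

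Let $\Lip$ be the set of $1$-Lipschitz functions on $(\Dup,d_{M_1})$, and let $\WM$ be the associated Wasserstein distance. For a Lipschitz function $F$ and a H\"older function $\varphi$ on $(0,T]$, define
$$
\nabla_tF(x):=\int_0^\infty\big(F(x+ye_t)-F(x)\big)\,\Pi(dy),\qquad
\mathcal Q_s\varphi:=\int_s^T\frac{\varphi(t)-\varphi(s)}{t-s}\,dt+\varphi(s)\log(T-s).
$$
We write $\nabla F(x)$ for the function $t\mapsto\nabla_tF(x)$, and we set
$$
\mathcal AF:=\E\Big[V_0\int_0^T\log(1/t)\,\nabla_tF(Y)\,dt+\int_0^T\mathcal Q_s\nabla F(Y)\,dY_s\Big].
$$
Lemma~\ref{lem:poisson} below gives $|\mathcal Q_s\nabla F(Y)|\le C(1+|\log(T-s)|)$ for $F\in\Lip$. Hence $\mathcal A$ is well defined and bounded on $\Lip$.

\begin{theorem}\label{thm:clock}
As $\alpha\to0$,
$$
\sup_{F\in\Lip}\big|\E F(X^\alpha)-\E F(Y)-\alpha\,\mathcal AF\big|=o(\alpha).
$$
The constant $\kappa:=\sup_{F\in\Lip}\mathcal AF$ belongs to $(0,\infty)$ for all values of the parameters, and
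$$
\WM(X^\alpha,Y)\sim\kappa\,\alpha .
$$
\end{theorem}

\begin{proof}
See Section~\ref{P:clock}.
\end{proof}

\subsection{Pathwise solutions}

The construction rests on a deterministic statement, which we give for general kernels.

\begin{proposition}\label{prop:det}
Let $K\ge0$ be locally integrable. Assume that $K*L=1$ almost everywhere for a measure $L(dt)=\beta\,\delta_0(dt)+\ell(t)\,dt$, where $\beta\ge0$ and $\ell\ge0$ is nonincreasing and locally integrable. Let $g:\R_+\to\R_+$ be strictly increasing. Let $\psi:\R_+\to\R$ be continuous, with $\psi(0)=0$ and $\sup\psi=\infty$.
\begin{enumerate}
\item The equation $x=K*(g-\psi(x))$ has a unique continuous nonnegative solution, on $\R_+$ and on each interval $[0,T]$. This solution is nondecreasing.
\item For $h>0$, put $t_k:=kh$, $\ell_0:=\ell(h)+\beta/h$ and $\ell_i:=\ell(t_{i+1})$ for $i\ge1$. Define $x_0:=0$, $\xi_k:=x_k-x_{k-1}$ and
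\begin{equation}\label{eq:scheme}
x_k:=\inf\Big\{y\ge x_{k-1}:\ \ell_0(y-x_{k-1})+\sum_{j<k}\ell_{k-j}\,\xi_j+\psi(y)\ge g(t_k)\Big\}.
\end{equation}
Then $\ell(t_k)y+\psi(y)\le g(t_k)$ for all $y\le x_k$, and $x^h(t):=x_{\lfloor t/h\rfloor}$ converges to $x(t)$ locally uniformly as $h\to0$.
\item Let $c\ge0$ and $z(y):=cy+\psi(y)$. For $0<\delta\le t$,
\begin{equation}\label{eq:general}
g(t-\delta)-\frac{x(t)}{\delta}\Big(\beta+\int_0^\delta(\ell(u)-c)^+du\Big)\le\bar z(x(t))\le g(t)+(c-\ell(t))^+\,x(t).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
See Section~\ref{P:det}.
\end{proof}

\begin{remark}
The hypothesis on $K$ holds for every nonzero, locally integrable, completely monotone kernel \citep*[Theorem~5.5.4]{GLS90}. One may also take $\psi(y)=\lambda y-\nu W_{f(y)}$, with $f$ continuous, nondecreasing, unbounded and null at $0$. For strictly increasing $g$, the Volterra clocks of \citet{AAS26} are therefore pathwise unique, and \eqref{eq:general} compares them pathwise with first passage times.

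As an example, fast mean reversion with fixed $\alpha$ corresponds to $K=K^\alpha/\varepsilon$, $\ell=\varepsilon L^\alpha$ and $g(t)=\lambda\theta t+\varepsilon V_0\int_0^tL^\alpha$. Taking $c=0$ and $\delta=\varepsilon^{1/(1+\alpha)}$ gives $\max_{t\le T}|\bar\psi(x(t))-\lambda\theta t|=O(\varepsilon^{1/(1+\alpha)})$ almost surely. We do not claim that this exponent is optimal. Our exact asymptotics concern only the limit $\alpha\to0$ in \eqref{eq:main}.
\end{remark}

We apply the proposition with $K=K^\alpha$, $\beta=0$, $\ell=L^\alpha$, $g=g^\alpha$ and $\psi(y)=\lambda y-\nu W_y$. We take $h=T/N$ with $N$ an integer and write $X^{\alpha,h}$ for the scheme. Put
\begin{equation}\label{eq:weights}
\begin{gathered}
\Lambda_i:=\lambda+L^\alpha(t_{i+1}),\qquad \pi_i:=\Lambda_{i-1}-\Lambda_i=\alpha c_\alpha\int_{t_i}^{t_{i+1}}u^{-1-\alpha}\,du,\\
\gamma_k:=g^\alpha(t_k)-g^\alpha(t_{k-1}),\qquad \rho_k:=\gamma_k+\sum_{j<k}\pi_{k-j}\,\xi_j .
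\end{gathered}
\end{equation}
The inequality in \eqref{eq:scheme} is an equality at $y=x_k$. Subtracting the equality of rank $k-1$, we see that $\xi_k$ is the first time at which $y\mapsto\Lambda_0y-\nu(W_{x_{k-1}+y}-W_{x_{k-1}})$ reaches $\rho_k$. Hence each $x_k$ is a stopping time. Given $\mathcal G_{k-1}:=\sigma(\xi_1,\dots,\xi_{k-1})$, the increment $\xi_k$ has the law of the first passage time of $\Lambda_0y-\nu W_y$ at level $\rho_k$.

\subsection{Estimates}

\begin{lemma}\label{lem:est}
Let $\alpha\le1/8$.
\begin{enumerate}
\item For $0<u\le T$, we have $c_\alpha\alpha\log(1/u)-C\alpha^2\le U_\alpha(u)\le C\alpha u^{-1/3}$. In particular, $U_\alpha\ge-C\alpha$ and $|U_\alpha(u)|\le C\alpha u^{-1/3}$. As $\alpha\to0$, $U_\alpha(u)/\alpha\to\log(1/u)$ locally uniformly on $(0,T]$.
\item There is a random variable $\zeta$ with finite moments of all orders that bounds $Y_T$, $X^\alpha_T$ and $X^{\alpha,h}_T$ for all $\alpha\le 1/8$ and $h=T/N$.
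\item For $k\le N$ and $s\le t\le T$, we have $\E\xi_k\le Ch$, $\E[X^\alpha_t-X^\alpha_s]\le C(t-s)$ and $\E|R^\alpha_t|\le C\alpha$.
\end{enumerate}
\end{lemma}

The next lemma handles the terminal point of the curves.

\begin{lemma}\label{lem:end}
\begin{enumerate}
\item Let $\sigma,\sigma'$ be integrable stopping times with $\E|Z_\sigma-Z_{\sigma'}|\le\varepsilon$. Then $a\,\E|\sigma-\sigma'|\le\varepsilon$. The variable $\omega:=\dF(\Gamma[\sigma],\Gamma[\sigma'])$ satisfies $\PP(\omega>y)\le C\varepsilon/y$ for $y>0$, and $\E\omega\le C\varepsilon\log(1/\varepsilon)$ if $\varepsilon\le1/2$.
\item For each $\eta>0$, there is a constant $C_\eta$ such that $\WF(\Gamma[Y_u],\Gamma[Y_\eta])\le C_\eta|u-\eta|$ for $u$ close enough to $\eta$.
\end{enumerate}
\end{lemma}

The last lemma is the tool for Theorem~\ref{thm:clock}.

\begin{lemma}\label{lem:poisson}
Let $F\in\Lip$, $x,x'\in\Dup$ and $t,t'\in(0,T]$.
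\begin{enumerate}
\item We have $|\nabla_tF(x)|\le C$ and $|\nabla_tF(x)-\nabla_{t'}F(x')|\le C\,\big(|t-t'|+d_{M_1}(x,x')\big)^{1/2}$.
\item Let $\mu^0,\mu^1$ be finite measures on $(0,T]$, and let $\mu^p:=(1-p)\mu^0+p\mu^1$. Then
\begin{equation}\label{eq:russo}
\E F(x+\mathcal I(\mu^1))-\E F(x+\mathcal I(\mu^0))=\int_0^1\!\int_{(0,T]}\E\big[\nabla_tF(x+\mathcal I(\mu^p))\big]\,(\mu^1-\mu^0)(dt)\,dp .
\end{equation}
\end{enumerate}
\end{lemma}

The three lemmas are proved in Sections~\ref{P:est}--\ref{P:poisson}.

\section{Proofs}\label{S:proofs}

\subsection{Proof of Theorem~\ref{thm:as}}\label{P:as}

\paragraph{Construction.} On the almost sure event $\{\inf W=-\infty\}$, Proposition~\ref{prop:det} applies for every $\alpha$. Each $X^\alpha_t$ is a limit of stopping times, so it is a stopping time. By \eqref{eq:general} with $c=L^\alpha(t)$, it is bounded by a first passage time of a Brownian motion with positive drift, so it is integrable. Thus $\nu W_{X^\alpha}$ is a continuous martingale in the filtration $(\mathcal F_{X^\alpha_t})_t$, with bracket $\nu^2X^\alpha$.

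Conversely, by the Dambis--Dubins--Schwarz theorem, any weak solution satisfies $M=\nu W_X$ for some Brownian motion $W$ on an extension of its probability space. By uniqueness, it is the same measurable function of $W$ as ours. This proves the first point. From now on, $\alpha\le1/8$.

\paragraph{Upper bound on the delay.} Put $D_t:=g_0t-\bar Z(X^\alpha_t)$. Lemma~\ref{lem:est} gives $R^\alpha\ge-C\alpha(1+\zeta)$ on $[0,T]$. Since $\bar Z(X^\alpha_t)=\max_{s\le t}Z(X^\alpha_s)$, identity \eqref{eq:key} yields $D_t\ge-C\alpha(1+\zeta)$.

For $t<\alpha$, we have $D_t\le g_0\alpha$. For $\alpha\le t\le T$, we bound $\bar Z(X^\alpha_t)$ from below by the average of $Z(X^\alpha_s)$ over $[t-\alpha,t]$. This gives
$$
D_t\le C\alpha+\int_0^t\widetilde U(t-s)\,dX^\alpha_s,\qquad \widetilde U(u):=\frac1\alpha\int_{(u-\alpha)^+}^uU_\alpha(v)\,dv .
$$
Since $U_\alpha$ is decreasing and $c_\alpha\le1$,
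$$
\widetilde U(u)\le\frac1\alpha\int_0^\alpha(v^{-\alpha}-1)\,dv=\frac{e^{r_\alpha}}{1-\alpha}-1\le r_\alpha+C\alpha .
$$
Let $\eta\in[\alpha,1]$. For $u\ge2\eta$, we also have $\widetilde U(u)\le C\alpha\eta^{-1/3}$. Therefore
\begin{equation}\label{eq:upper}
\Delta^\alpha\le r_\alpha\max_{t\le T}\big(X^\alpha_t-X^\alpha_{t-2\eta}\big)+C\alpha\eta^{-1/3}(1+\zeta).
\end{equation}
The choice $\eta=1$ gives
\begin{equation}\label{eq:dom}
\Delta^\alpha\le Cr_\alpha(1+\zeta).
\end{equation}
In particular $\Delta^\alpha\to0$. By \eqref{eq:sandwich} and \eqref{eq:upper}, for each fixed $\eta$,
$$
\limsup_{\alpha\to0}\Delta^\alpha/r_\alpha\le\sup_{t\le T}\,(Y_{t+\eta}-Y_{t-3\eta}).
$$
The right-hand side tends to $J$ as $\eta\to0$, because $Y$ is c\`adl\`ag.

\paragraph{Lower bound on the delay.} Almost surely, the largest jump occurs at a time $t_*<T$. Put $y_-:=Y_{t_*-}$ and $y_+:=Y_{t_*}$, so that $\bar Z(y_-)=\bar Z(y_+)=Z(y_+)=g_0t_*$. For small $\alpha$, \eqref{eq:sandwich} gives $X^\alpha_T\ge y_+$. Hence there are times $s_-<s_+\le T$ with $X^\alpha_{s_\pm}=y_\pm$.

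These times satisfy $g_0|s_\pm-t_*|\le\Delta^\alpha$, so $s_+-s_-\le Cr_\alpha(1+\zeta)$ by \eqref{eq:dom}. At time $s_+$ the process $Z(X^\alpha)$ is at its running maximum, so $D_{s_+}=R^\alpha_{s_+}$. In this integral, we bound $U_\alpha(s_+-s)$ from below by $U_\alpha(s_+-s_-)$ on $[s_-,s_+]$ and by $-C\alpha$ elsewhere. We get
$$
\Delta^\alpha\ge J\,U_\alpha(s_+-s_-)-C\alpha(1+\zeta)\ge J\,c_\alpha\,\alpha\log\frac{1}{Cr_\alpha(1+\zeta)}-C\alpha(1+\zeta).
$$
Since $\log(1/r_\alpha)\sim\log(1/\alpha)$, it follows that $\liminf\Delta^\alpha/r_\alpha\ge J$. Convergence in $L^p$ follows from \eqref{eq:dom}.

\paragraph{Convergence in $M_1\otimes S$.} By \eqref{eq:sandwich}, $X^\alpha_t\to Y_t$ at every continuity point of $Y$. Almost surely these points include $0$ and $T$. For monotone paths, this is $M_1$ convergence \citep[Corollary~12.5.1]{Whi02}.

Given $\varepsilon>0$, choose a $C^1$ function $v$ with $v(0)=0$ and $|v-\nu W|\le\varepsilon$ on $[0,\zeta]$. Then $v(X^\alpha)$ and $v(Y)$ are uniformly $\varepsilon$-close to $M^\alpha$ and to $\nu W_Y=aY-G_0$ respectively. The functions $v(X^\alpha)$ have uniformly bounded variation, and they converge to $v(Y)$ almost everywhere and at $T$. Hence the measures $dv(X^\alpha)$ converge weakly to $dv(Y)$. This is the sequential convergence that defines the $S$ topology \citep{Jak97}.

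\paragraph{Fixed times.} We have $Z(X^\alpha_t)-Z(Y_t)=-R^\alpha_t$, so Lemmas~\ref{lem:est} and~\ref{lem:end} give $\E|X^\alpha_t-Y_t|\le C\alpha$. It remains to note that $M^\alpha_t-(aY_t-g_0t)=a(X^\alpha_t-Y_t)+R^\alpha_t$. \qed

\subsection{Proof of Theorem~\ref{thm:pair}}\label{P:pair}

\paragraph{Lower bound.} For a curve $\Gamma=(t(v),x(v),m(v))_{0\le v\le1}$, let
$$
\Phi(\Gamma):=\max_v\Big|g_0t(v)-\max_{v'\le v}\big(ax(v')-m(v')\big)\Big| .
$$
This functional does not depend on the parametrization and is $1$-Lipschitz for $\dF$. We have $\Phi(\Gamma^0)=0$ and $\Phi(\Gamma^\alpha)=\Delta^\alpha$. Hence $\dF(\Gamma^\alpha,\Gamma^0)\ge\Delta^\alpha$ in every coupling, and
$$
\WF(\Gamma^\alpha,\Gamma^0)\ge\E\Delta^\alpha\sim\E[J]\,r_\alpha .
$$
The formula for $\E[J]$ follows from $\PP(J\le y)=\exp(-g_0T\,\Pi((y,\infty)))$.

\paragraph{The Brownian coupling.} Parametrizing $\Gamma[X^\alpha_T]$ by $y=X^\alpha_t$ shows that
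\begin{equation}\label{eq:param}
\dF(\Gamma^\alpha,\Gamma[X^\alpha_T])\le\Delta^\alpha .
\end{equation}
The distance from $\Gamma[X^\alpha_T]$ to $\Gamma[Y_T]$ tends to $0$ almost surely, because $X^\alpha_T\to Y_T$. It exceeds $y$ with probability at most $C\alpha/y$, by Lemmas~\ref{lem:est} and~\ref{lem:end}. Together with the lower bound, this proves both statements on this coupling.

\paragraph{Upper bound on the Wasserstein distance.} Lemma~\ref{lem:end} bounds the mean of the terminal error only by $Cr_\alpha$. To reach the exact constant, we anticipate the value of $R^\alpha_T$ and correct for it. For $0<\eta<T$, let
$$
\chi_\eta:=\int_0^{T-\eta}\log\frac1{T-s}\,(dY_s-V_0\,ds).
$$
The part of $R^\alpha_T/\alpha$ coming from $[0,T-\eta]$ tends to $\chi_\eta$ almost surely, and it is bounded by $C\eta^{-1/3}(1+\zeta)$. The remaining part has $L^1$ norm at most $C\eta^{2/3}$, by Lemma~\ref{lem:est}.

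Fix $\varepsilon\in(0,1)$. By taking $\eta$ small and truncating $\chi_\eta$, we obtain a bounded $\mathcal F_{Y_{T-\eta}}$-measurable variable $\chi$ such that $\E|R^\alpha_T-\alpha\chi|\le\varepsilon\alpha$ for small $\alpha$. For such $\alpha$, let
$$
\sigma:=\inf\{y\ge Y_{T-\eta}:\ Z_y>g_0T-\alpha\chi\}.
$$
When $\alpha$ is small enough, this is an integrable stopping time with $Z_\sigma-Z(X^\alpha_T)=R^\alpha_T-\alpha\chi$. Lemma~\ref{lem:end} gives
\begin{equation}\label{eq:corr1}
\E\,\dF(\Gamma[X^\alpha_T],\Gamma[\sigma])\le C\varepsilon\alpha\log\frac1{\varepsilon\alpha}.
\end{equation}

Now condition on $\mathcal F_{Y_{T-\eta}}$. At time $Y_{T-\eta}$ we have $Z=\bar Z$. By the strong Markov property, $\Gamma[\sigma]$ and $\Gamma[Y_T]$ consist of the same initial curve, followed by translates of curves distributed as $\Gamma[Y_u]$ and $\Gamma[Y_\eta]$, where $u=\eta-\alpha\chi/g_0$. Concatenation with a fixed initial curve is $1$-Lipschitz. So the second point of Lemma~\ref{lem:end} gives
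\begin{equation}\label{eq:corr2}
\WF(\Gamma[\sigma],\Gamma^0)\le C_\eta\,\alpha\,\|\chi\|_\infty/g_0 .
\end{equation}
Adding \eqref{eq:param}, \eqref{eq:corr1} and \eqref{eq:corr2}, we find $\limsup\WF(\Gamma^\alpha,\Gamma^0)/r_\alpha\le\E[J]+C\varepsilon$. Let $\varepsilon\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:clock}}\label{P:clock}

Let $\alpha\le1/8$ and $F\in\Lip$. We take $h=T/N$ small enough that $\Lambda_0\ge a$, and we use the notation \eqref{eq:weights}.

\paragraph{Hybrid processes.} For $0\le k\le N$, define
$$
\mu_k:=\sum_{l=k+1}^N\Big(\gamma_l+\sum_{j\le k}\pi_{l-j}\,\xi_j\Big)\delta_{t_l},\qquad B^k:=\sum_{j\le k}\xi_je_{t_j}+\mathcal I(\mu_k).
$$
Here and below, Poisson sums with random intensities are drawn conditionally on $W$. In the branching picture, the masses created up to step $k$ send their offspring to later times, and all further offspring stay in place. We have $B^N=X^{\alpha,h}$ and $B^0=\mathcal I(\sum_l\gamma_l\delta_{t_l})$.

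For $1\le k\le N$ and $p\in[0,1]$, let
$$
B^{k,p}:=\sum_{j\le k}\xi_je_{t_j}+\mathcal I\Big(\mu_{k-1}\big|_{(t_k,T]}+(1-p)\,\xi_k(\Lambda_0-a)\,\delta_{t_k}+p\,\xi_k\sum_{i=1}^{N-k}\pi_i\,\delta_{t_{k+i}}\Big).
$$
Given $\mathcal G_k$, the path $B^{k,1}$ has the law of $B^k$. We claim that, given $\mathcal G_{k-1}$, the path $B^{k,0}$ has the law of $B^{k-1}$.

Only the jumps at $t_k$ need to be compared. Since $\mu_{k-1}(\{t_k\})=\rho_k$, the jump of $B^{k-1}$ is distributed as the first passage time of $ay-\nu W_y$ at level $\rho_k$. As $\Lambda_0\ge a$, this passage occurs after the first passage time $\xi$ of $\Lambda_0y-\nu W_y$ at the same level. At time $\xi$, the height that remains to be climbed is $(\Lambda_0-a)\xi$. The strong Markov property proves the claim.

Formula \eqref{eq:russo}, applied conditionally on $\mathcal G_k$, now gives
\begin{equation}\label{eq:step}
\E\big[F(B^k)-F(B^{k-1})\,\big|\,\mathcal G_{k-1}\big]=\int_0^1\E\big[\xi_k\,Q_k\nabla F(B^{k,p})\,\big|\,\mathcal G_{k-1}\big]\,dp,
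\end{equation}
where
\begin{align*}
Q_k\varphi&:=\sum_{i=1}^{N-k}\pi_i\,\varphi(t_{k+i})-(\Lambda_0-a)\,\varphi(t_k)\\
&\phantom{:}=\sum_{i=1}^{N-k}\pi_i\big(\varphi(t_{k+i})-\varphi(t_k)\big)-U_\alpha(T-t_{k-1})\,\varphi(t_k).
\end{align*}
The second expression uses $\Lambda_0-a-\sum_{i\le N-k}\pi_i=\Lambda_{N-k}-a=U_\alpha(T-t_{k-1})$.

\paragraph{Size of one replacement.} Let $\|\varphi\|_*$ be the sum of the uniform norm and the $1/4$-H\"older seminorm of $\varphi$. Put $w_k:=(T-t_{k-1})^{-1/3}$. By \eqref{eq:weights},
$$
\sum_{i<N}\pi_i\,t_i^{1/4}\le\alpha\int_0^Tu^{-3/4-\alpha}\,du\le C\alpha .
$$
With Lemma~\ref{lem:est}, this gives $|Q_k\varphi|\le C\alpha w_k\|\varphi\|_*$. Lemma~\ref{lem:poisson} and the inequality $\min(A,B)\le\sqrt{AB}$ give
$$
\|\nabla F(x)\|_*\le C,\qquad \|\nabla F(x)-\nabla F(x')\|_*\le C\,\big(1\wedge d_{M_1}(x,x')\big)^{1/4}.
$$
Hence
\begin{equation}\label{eq:Q}
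|Q_k\nabla F(x)|\le C\alpha w_k,\qquad |Q_k\nabla F(x)-Q_k\nabla F(x')|\le C\alpha w_k\,\big(1\wedge d_{M_1}(x,x')\big)^{1/4}.
\end{equation}
We also record that, by Lemma~\ref{lem:est}, for every $\eta>0$,
\begin{equation}\label{eq:tail}
\E\sum_{k:\,T-t_{k-1}\le\eta}w_k\xi_k\le C\eta^{2/3},\qquad \sum_{k:\,T-t_{k-1}>\eta}w_k\xi_k\le\eta^{-1/3}\zeta .
\end{equation}

\paragraph{Removing the hybrids.} We go from $B^{k,p}$ to $B^k$ by \eqref{eq:russo}, and then from $B^k$ to $B^N$ by \eqref{eq:step}. The first bound in \eqref{eq:Q} yields
$$
\big|\E[F(X^{\alpha,h})-F(B^{k,p})\,|\,\mathcal G_k]\big|\le S_k:=C\alpha\,\E\Big[\sum_{j=1}^Nw_j\xi_j\,\Big|\,\mathcal G_k\Big].
$$
The conditional laws are explicit functions of $\xi_1,\dots,\xi_k$, so this holds for all $F\in\Lip$ at once. In other words, the conditional laws of $X^{\alpha,h}$ and $B^{k,p}$ are at Wasserstein distance at most $S_k$. The Kantorovich--Rubinstein theorem, the second bound in \eqref{eq:Q} and Jensen's inequality then give
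$$
\big|\E[Q_k\nabla F(B^{k,p})-Q_k\nabla F(X^{\alpha,h})\,|\,\mathcal G_k]\big|\le C\alpha w_k\,(1\wedge S_k)^{1/4}.
$$
Put $S_*:=\max_kS_k$. Summing \eqref{eq:step} over $k$ and using \eqref{eq:tail}, we obtain
$$
\Big|\E F(X^{\alpha,h})-\E F(B^0)-\E\sum_k\xi_k\,Q_k\nabla F(X^{\alpha,h})\Big|\le C\alpha\Big(\eta^{2/3}+\eta^{-1/3}\,\E\big[\zeta\,(1\wedge S_*)^{1/4}\big]\Big).
$$
The sequence $(S_k)$ is a nonnegative martingale with mean at most $C\alpha$. Doob's inequality gives $\PP(S_*>y)\le C\alpha/y$, hence $\E S_*^{1/2}\le C\alpha^{1/2}$. By the Cauchy--Schwarz inequality, the last expectation in the display is at most $C\alpha^{1/4}$. With $\eta=\alpha^{1/4}$, we conclude that, uniformly in $F$ and $h$,
\begin{equation}\label{eq:lind}
\E F(X^{\alpha,h})-\E F(B^0)=\E\sum_k\xi_k\,Q_k\nabla F(X^{\alpha,h})+O(\alpha^{7/6}).
\end{equation}

\paragraph{Changing the input curve.} The path $B^0$ is obtained from $\mathcal I(dg^\alpha)$ by moving each jump to the next grid point. By Lemma~\ref{lem:levy}, this changes the path by at most $2h$ in $d_{M_1}$. Moreover, $dg^\alpha-g_0\,dt=V_0U_\alpha(t)\,dt$ has total variation at most $C\alpha$.

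Apply \eqref{eq:russo} with $\mu^0=g_0\,dt$ and $\mu^1=dg^\alpha$, and also with $\mu^p$ in place of $\mu^1$. The latter shows that $\WM(\mathcal I(\mu^p),Y)\le C\alpha$. By the first point of Lemma~\ref{lem:poisson}, we may thus replace $\mathcal I(\mu^p)$ by $Y$ on the right-hand side of \eqref{eq:russo}, with an error $O(\alpha^{3/2})$. Since $U_\alpha(t)/\alpha\to\log(1/t)$ in $L^1(0,T)$, we get, uniformly in $F$,
\begin{equation}\label{eq:input}
\E F(B^0)-\E F(Y)=\alpha V_0\int_0^T\log(1/t)\,\E\nabla_tF(Y)\,dt+o(\alpha)+O(h).
\end{equation}

\paragraph{Passage to the limit.} Let $\alpha_n\to0$ and $F_n\in\Lip$ with $F_n(0)=0$. It suffices to show that the error in the theorem is $o(\alpha_n)$ along a subsequence. Since $\Dup$ is separable, we may assume that $F_n\to F\in\Lip$ pointwise. Then $\mathcal AF_n\to\mathcal AF$ by dominated convergence.

Choose $h_n\le\alpha_n^2$ so small that $\Lambda_0\ge a$ and that $\widetilde X^n:=X^{\alpha_n,h_n}$ satisfies $\E\|\widetilde X^n-X^{\alpha_n}\|_\infty\le\alpha_n^2$. This is possible by Proposition~\ref{prop:det} and the bound $\zeta$. Replacing $X^{\alpha_n}$ by $\widetilde X^n$ then changes $\E F_n$ by $o(\alpha_n)$. In view of \eqref{eq:lind} and \eqref{eq:input}, it remains to prove that
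\begin{equation}\label{eq:last}
\frac1{\alpha_n}\,\E\sum_k\xi_k\,Q_k\varphi_n\longrightarrow\E\int_0^T\mathcal Q_s\varphi\,dY_s,\qquad \varphi_n:=\nabla F_n(\widetilde X^n),\quad\varphi:=\nabla F(Y).
\end{equation}

By Theorem~\ref{thm:as}, after a further extraction, $\widetilde X^n\to Y$ almost surely in $M_1$. In particular $d\widetilde X^n\to dY$ weakly. By Lemma~\ref{lem:poisson} and dominated convergence, $\varphi_n\to\varphi$ pointwise. The convergence is uniform because the $\varphi_n$ are uniformly H\"older.

Suppose that $t_{k_n}\to s\in[0,T)$. By \eqref{eq:weights}, the measures $\alpha_n^{-1}\sum_i\pi_i\delta_{t_i}$ converge weakly to $du/u$ on compact subintervals of $(0,T]$. The terms with $t_i<\delta$ contribute at most $C(\delta+h_n)^{1/8}$ to $\alpha_n^{-1}Q_{k_n}\varphi_n$, for $\delta\le1$. Also, $-U_{\alpha_n}(T-t_{k_n-1})/\alpha_n\to\log(T-s)$. Therefore $\alpha_n^{-1}Q_{k_n}\varphi_n\to\mathcal Q_s\varphi$, and the limit is a continuous function of $s$. It follows that, for fixed $\eta>0$, almost surely,
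$$
\frac1{\alpha_n}\sum_{k:\,t_k\le T-\eta}\xi_k\,Q_k\varphi_n\longrightarrow\int_0^{T-\eta}\mathcal Q_s\varphi\,dY_s .
$$
By \eqref{eq:Q} and \eqref{eq:tail}, these sums are bounded by $C\eta^{-1/3}\zeta$. For large $n$, the omitted terms on both sides have $L^1$ norm at most $C\eta^{2/3}$. Letting $n\to\infty$ and then $\eta\to0$ proves \eqref{eq:last}, and with it the expansion. Taking the supremum over $F\in\Lip$ gives $\WM(X^\alpha,Y)/\alpha\to\kappa$.

\paragraph{Positivity of $\kappa$.} Let $T':=T\wedge1$, $q>0$ and $F(x):=\int_0^{T'}e^{-qx(t)}dt$. If $x'(t)\ge x(t-\varepsilon)-\varepsilon$ for all $t$, then $F(x')\le F(x)+(1+q)\varepsilon$. So $F$ is Lipschitz, by Lemma~\ref{lem:levy}. We compute
$$
\nabla_sF(Y)=-\phi(q)\int_0^{T'}\1_{s\le t}\,e^{-qY_t}\,dt,\qquad \mathcal Q_s\1_{[0,t]}=\log(t-s)\,\1_{s<t}\quad(s\ne t).
$$
For $s\le t$, Mecke's formula gives $\E[e^{-qY_t}dY_s]=g_0\phi'(q)e^{-g_0t\phi(q)}ds$. By Fubini's theorem,
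$$
\mathcal AF=\phi(q)\,\big(g_0\phi'(q)-V_0\big)\int_0^{T'}t\,(1-\log t)\,e^{-g_0t\phi(q)}\,dt .
$$
The integral is positive and $\phi'$ is strictly decreasing, so $\mathcal AF\ne0$ for all but at most one $q$. Since $\mathcal A$ is linear, $\kappa>0$. \qed

\subsection{Proof of Proposition~\ref{prop:det}}\label{P:det}

A continuous solution vanishes at $0$ and satisfies
\begin{equation}\label{eq:first}
L*x=1*(g-\psi(x)).
\end{equation}

\paragraph{Uniqueness and monotonicity.} Let $x,\tilde x$ be continuous nonnegative solutions on $[0,T]$, and let $0<\delta<T$. Extend $x$, $\tilde x$ and $g$ by $0$ to negative times. For $t\le T-\delta$, put
$$
u(t):=\tilde x(t+\delta)-x(t),\qquad f(t):=g(t+\delta)-g(t)-\psi(\tilde x(t+\delta))+\psi(x(t)).
$$
With convolutions taken on the whole line, \eqref{eq:first} gives $(L*u)(t)=\int_{-\delta}^tf$. We claim that $u\ge0$.

This is clear for $t\le0$. Suppose that $t_*:=\inf\{t:u(t)<0\}$ is smaller than $T-\delta$. Then $t_*\ge0$ and $u(t_*)=0$, so the two terms involving $\psi$ cancel at $t_*$. For $t\in[t_*,t_*+\delta/2]$,
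$$
g(t+\delta)-g(t)\ge g(t_*+\delta)-g(t_*+\delta/2)>0 .
$$
By continuity of $\psi$, $x$ and $\tilde x$, we get $f>0$ on some interval $I=[t_*,t_*+\eta]$. Hence $L*u$ increases on $I$.

Write $u=u_1+u_2$ with $u_1:=u\1_{(-\infty,t_*]}\ge0$. On $I$, the function $L*u_1=\ell*u_1$ is nonincreasing, because $\ell$ is. So $L*u_2$, which vanishes up to $t_*$, is nondecreasing on $(-\infty,t_*+\eta]$. Since $K\ge0$, the function $t\mapsto\int_{t_*}^tu=(K*L*u_2)(t)$ is nondecreasing on $I$. Thus $u\ge0$ on $I$, which contradicts the definition of $t_*$.

We have shown that $x(t)\le\tilde x(t+\delta)$. Taking $\tilde x=x$ gives monotonicity. Letting $\delta\to0$ and exchanging the two solutions gives uniqueness.

\paragraph{Existence and convergence of the scheme.} The sequence $(\ell_i)$ is nonincreasing. By induction, the left-hand side of the inequality in \eqref{eq:scheme} is at most $g(t_{k-1})$ at $y=x_{k-1}$. It is continuous in $y$ and unbounded above. So $x_k$ is finite and
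$$
\sum_{j\le k}\ell_{k-j}\,\xi_j+\psi(x_k)=g(t_k),\qquad k\ge1 .
$$
For $y\in[x_{j-1},x_j]$ and $j\le k$, the definition of $x_j$ gives $\ell(t_k)y+\psi(y)\le g(t_j)\le g(t_k)$. In particular, the functions $x^h$ with $h\le1$ are locally uniformly bounded.

Put $\ell^h(u):=\ell_{\lfloor u/h\rfloor}$ and $g^h(t):=g(h\lfloor t/h\rfloor)\1_{t\ge h}$. The last display says that $\ell^h*dx^h=g^h-\psi(x^h)$. Integrating, we get $\ell^h*x^h=1*(g^h-\psi(x^h))$.

By Helly's theorem, every sequence $h\to0$ has a subsequence along which $x^h$ converges to a nondecreasing right-continuous function $x$ at each of its continuity points. We have $\ell^h-(\beta/h)\1_{[0,h)}\to\ell$ in $L^1_{loc}$, and $h^{-1}\int_0^hx^h(t-u)\,du\to x(t)$ at continuity points $t>0$. Hence \eqref{eq:first} holds almost everywhere. Convolving with $K$ and differentiating gives $x=K*(g-\psi(x))$ almost everywhere. The right-hand side is continuous, so the monotone function $x$ is continuous and solves the equation everywhere. By uniqueness, the whole family $x^h$ converges to $x$. The convergence is locally uniform because the functions are monotone and the limit is continuous.

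\paragraph{The bounds \eqref{eq:general}.} We have $\bar z(x(t))=\max_{s\le t}z(x(s))$. Differentiating \eqref{eq:first} in the sense of measures gives $g(s)-\psi(x(s))\ge(\ell*dx)(s)\ge\ell(s)x(s)$ for almost every $s$. Thus $z(x(s))\le g(t)+(c-\ell(t))^+x(t)$ for almost every $s\le t$, and for all $s\le t$ by continuity.

For the lower bound, \eqref{eq:first} and Fubini's theorem give
$$
\int_{t-\delta}^tz(x(s))\,ds=\int_{t-\delta}^tg(s)\,ds-\int_0^t\Big(\beta\1_{t-s<\delta}+\int_{(t-s-\delta)^+}^{t-s}(\ell(u)-c)\,du\Big)dx(s).
$$
The last integrand is at most $\beta+\int_0^\delta(\ell-c)^+$, and the left-hand side is at most $\delta\,\bar z(x(t))$. \qed

\subsection{Proof of Lemma~\ref{lem:est}}\label{P:est}

The first point follows from $1-C\alpha^2\le c_\alpha\le1$ and
$$
\alpha\log(1/u)\le u^{-\alpha}-1\le\alpha u^{-\alpha}\log(1/u).
$$

For the second point, let $a_*:=\inf_{\alpha\le1/8}(\lambda+L^\alpha(T))\in(0,a]$ and $g_*:=\sup_{\alpha\le1/8}g^\alpha(T)\in[g_0T,\infty)$. The inverse Gaussian variable $\zeta:=\inf\{y:a_*y-\nu W_y>g_*\}$ bounds $Y_T$. It bounds $X^{\alpha,h}_T$ by the second point of Proposition~\ref{prop:det}, and therefore also $X^\alpha_T$.

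For the third point, the conditional law of $\xi_k$ gives $\Lambda_0\E\xi_k=\gamma_k+\sum_{j<k}\pi_{k-j}\E\xi_j$. The average of $L^\alpha$ over $[t_{k-1},t_k]$ is at most $L^\alpha(t_k)/(1-\alpha)$. Hence $\gamma_k\le C_0h\Lambda_{k-1}$ with $C_0:=\theta\vee2V_0$. Since $\sum_{j<k}\pi_{k-j}=\Lambda_0-\Lambda_{k-1}$, induction gives $\E\xi_k\le C_0h$. Letting $h\to0$ gives $\E[X^\alpha_t-X^\alpha_s]\le C_0(t-s)$. Finally, $\E|R^\alpha_t|\le(C_0+V_0)\int_0^T|U_\alpha|\le C\alpha$. \qed

\subsection{Proof of Lemma~\ref{lem:end}}\label{P:end}

\paragraph{First point.} Replacing $(\sigma,\sigma')$ by $(\sigma\wedge\sigma',\sigma\vee\sigma')$, we may assume that $\sigma\le\sigma'$. Wald's identity gives $a\E[\sigma'-\sigma]=\E[Z_{\sigma'}-Z_\sigma]\le\varepsilon$.

The martingale $m_y:=\nu(W_{y\wedge\sigma'}-W_{y\wedge\sigma})$ has terminal value $a(\sigma'-\sigma)-(Z_{\sigma'}-Z_\sigma)$. So $\E|m_\infty|\le2\varepsilon$, and also $\E m_\infty^2\le\nu^2\varepsilon/a$. By Doob's inequalities, $m^*:=\sup_y|m_y|$ satisfies
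$$
\PP(m^*>y)\le\min\big(2\varepsilon/y,\ C\varepsilon/y^2\big).
$$
Integrating over $y$ gives $\E m^*\le C\varepsilon\log(1/\varepsilon)$ for $\varepsilon\le1/2$. To conclude, run the two curves together up to $\sigma$ and then keep the first one at rest. This shows that $\omega\le2a(\sigma'-\sigma)+2m^*$.

\paragraph{Second point.} Let $P_b$ be the law of the path $z(y)=by-\nu W_y$, stopped at its first passage time $\tau$ at level $g_0\eta$. To such a path we associate the curve $\Theta(z):=(\bar z(y)/g_0,\,y,\,ay-z(y))_{y\le\tau}$. Under $P_a$, it has the law of $\Gamma[Y_\eta]$.

Put $s:=u/\eta$ and $z^s(y):=s\,z(y/s^2)$. By Brownian scaling, $\Theta(z^s)$ has the law of $\Gamma[Y_u]$ under $P_{sa}$. For $s$ close to $1$,
$$
\dF(\Theta(z^s),\Theta(z))\le C|s-1|\,(\|z\|_\infty+\tau).
$$
Girsanov's theorem gives
$$
\frac{dP_{sa}}{dP_a}=\exp\Big(\frac{(s-1)\,ag_0\eta}{\nu^2}-\frac{(s^2-1)\,a^2\tau}{2\nu^2}\Big).
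$$
Under $P_a$, the variable $\tau$ has a finite exponential moment and $\|z\|_\infty$ is square-integrable. So this density is within $C_\eta|s-1|$ of $1$ in $L^2(P_a)$, for $s$ close to $1$.

A $1$-Lipschitz functional $F$ that vanishes at the null curve satisfies $|F(\Theta(z))|\le C(\|z\|_\infty+\tau)$. The two displays and the Cauchy--Schwarz inequality now give
$$
\big|\E_{P_{sa}}F(\Theta(z^s))-\E_{P_a}F(\Theta(z))\big|\le C_\eta|s-1|. \qquad\qed
$$

\subsection{Proof of Lemma~\ref{lem:poisson}}\label{P:poisson}

Put $\delta:=|t-t'|+d_{M_1}(x,x')$. Lemma~\ref{lem:levy} gives $d_{M_1}(x+ye_t,x)\le2y$ and $d_{M_1}(x+ye_t,x'+ye_{t'})\le2\delta$. Hence the integrand defining $\nabla_tF(x)$ is bounded by $2y$, and it differs from the one defining $\nabla_{t'}F(x')$ by at most $4(y\wedge\delta)$. The first point follows from
$$
\int y\,\Pi(dy)=1/a,\qquad \int(y\wedge\delta)\,\Pi(dy)\le C\delta^{1/2}.
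$$

For the second point, first restrict $\Pi$ to $(\varepsilon,\infty)$, so that the intensity $I_p:=\mu^p\otimes\Pi$ has finite mass $|I_p|$. Then
$$
\E F(x+\mathcal I(\mu^p))=e^{-|I_p|}\sum_{m\ge0}\frac1{m!}\int F\Big(x+\sum_{i\le m}y_ie_{s_i}\Big)\,dI_p^{\otimes m}.
$$
Differentiating this series in $p$ gives \eqref{eq:russo} for the restricted measure. The discarded jumps have expected total size at most $|\mu^p|\int_0^\varepsilon y\,\Pi(dy)$, which tends to $0$ with $\varepsilon$. Using the first point, we may let $\varepsilon\to0$ on both sides. \qed

\appendix

\section{The $M_1$ metric on monotone paths}\label{A:M1}

The completed graph of $x\in\Dup$ is the set of points $(t,y)$ with $t\le T$ and $x(t-)\le y\le x(t)$. As in \citet{AAR25}, $d_{M_1}(x,x')$ is the infimum of $\|t-t'\|_\infty+\|y-y'\|_\infty$ over continuous nondecreasing parametrizations $(t,y)$ and $(t',y')$ of the two completed graphs. Extend paths by $0$ before time $0$ and by their terminal value after time $T$. The L\'evy distance is
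$$
\varrho(x,x'):=\inf\big\{\varepsilon>0:\ x(t-\varepsilon)-\varepsilon\le x'(t)\le x(t+\varepsilon)+\varepsilon\ \text{ for all }t\in\R\big\}.
$$

\begin{lemma}\label{lem:levy}
On $\Dup$, we have $\varrho\le d_{M_1}\le2\varrho$. Moreover, $\varrho(x,x')\le\|x-x'\|_\infty$, $\varrho(ye_t,ye_{t'})\le|t-t'|$ and
$$
\varrho(x_1+x_2,\,x_1'+x_2')\le\varrho(x_1,x_1')+\varrho(x_2,x_2').
$$
\end{lemma}

\begin{proof}
The last three inequalities follow at once from the definition and monotonicity.

If $d_{M_1}(x,x')<\varepsilon$, then $|x(T)-x'(T)|<\varepsilon$, and each point $(t,x'(t))$ is $\varepsilon$-close in both coordinates to a point of the completed graph of $x$. This gives $\varrho(x,x')\le\varepsilon$.

Conversely, let $\tau_x(v):=\inf\{t:t+x(t)\ge v\}$. The map $v\mapsto(\tau_x(v)\wedge T,\,v-\tau_x(v))$, for $0\le v\le T+x(T)\vee x'(T)$, parametrizes the completed graph of $x$, and the same holds for $x'$. If $\varrho(x,x')<\varepsilon$, then $t+x'(t)\le(t+\varepsilon)+x(t+\varepsilon)$ for all $t$, and symmetrically. Hence $|\tau_x-\tau_{x'}|\le\varepsilon$, and $d_{M_1}(x,x')\le2\varepsilon$.
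\end{proof}

\section{The Fr\'echet distance}\label{A:Fr}

For continuous curves $\Gamma,\Gamma'$ in $\R^3$ defined on compact intervals, we set
$$
\dF(\Gamma,\Gamma'):=\inf\big\{g_0\|t-t'\|_\infty+a\|x-x'\|_\infty+\|m-m'\|_\infty\big\}.
$$
The infimum runs over the reparametrizations $(t,x,m)$ of $\Gamma$ and $(t',x',m')$ of $\Gamma'$ by continuous nondecreasing surjections defined on $[0,1]$. This is a separable pseudometric. It is the analogue of the $M_1$ metric for paths with excursions, see \citet[Chapter~15]{Whi02} and the price--time curves of \citet{McC26}.

The running maximum and minimum of $M^\alpha$ at time $T$ are examples of Lipschitz functionals of $\Gamma^\alpha$. The weights $g_0$ and $a$ match the three terms of the limiting relation $g_0t=aX_t-M_t$. Any other positive weights give an equivalent distance, so they affect the constant in Theorem~\ref{thm:pair} and not the rate.

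\end{document}
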